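\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\title{Reflection factorizations of a Coxeter element,
counted by a single trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand\cR{{\mathcal R}}
\newcommand\BR{{\mathbb R}}
\newcommand\BZ{{\mathbb Z}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Trace{Trace}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\maketitle
Let $W\subset\GL(\BR^n)$ be a finite irreducible reflection group, with simple
reflections $s_1,\ldots,s_n$ and set of reflections $\cR$. Write $h$ for the
order of the Coxeter element $c=s_1\cdots s_n$, so that $nh=2|\cR|$, and $N_l$
for the number of sequences $(r_1,\ldots,r_l)\in\cR^l$ with product $c$.

We give a case-free proof, for every such $W$ and in particular for every
irreducible Weyl group, of the formula of Chapuy and Stump
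\cite[Theorem 1.1]{CS}:
$$\sum_{l\ge0}\frac{t^l}{l!}N_l=
\frac1{|W|}\bigl(e^{t|\cR|/n}-e^{-t|\cR|/n}\bigr)^n.\eqno(1)$$

The earlier proofs begin with the Frobenius formula, which expresses $N_l$ as a
sum over the irreducible characters of $W$. Chapuy and Stump compute this sum
using the classification. Michel \cite{Mi} computes it uniformly for Weyl
groups, from Lusztig's families and the cohomology of a Deligne--Lusztig
variety. The proof closest to ours is that of Douvropoulos \cite{Do}, which
also covers well-generated complex reflection groups. He cancels part of the
sum, using the values of the irreducible characters of the Hecke algebra on
roots of the full twist together with Malle's Galois permutation of these
characters. What is left is a polynomial in $e^{-th}$, up to a factor, and he
identifies it from its degree, its constant term and its order of vanishing
at $1$.

We keep the full twist, but need no irreducible characters, deformation theorem
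or cancellation. The point is that both sides of (1), multiplied by $|W|$, are
the trace of one explicit matrix, that of $T_c$ in the regular representation
of the Hecke algebra. Its diagonal has a single non-zero entry, which gives the
right-hand side, and its eigenvalues give the left-hand side.

Besides linear algebra and the existence of the Hecke algebra, we use the
following classical facts, none of which depends on the classification.
\begin{itemize}
\item[(a)] The longest element $w_0$ is the only element of $W$ shortened by
left multiplication by every simple reflection. It is an involution which
normalizes $\{s_1,\ldots,s_n\}$. If $\sigma_1\cdots\sigma_m$ is a reduced word
for $w_0$, the elements
$\sigma_1\cdots\sigma_{j-1}\sigma_j\sigma_{j-1}\cdots\sigma_1$, $1\le j\le m$,
are the elements of $\cR$, each obtained once (see \cite[1.7, 1.8, 5.6]{Hu}).
\item[(b)] The conjugacy class of $c$, hence $N_l$, is independent of the
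numbering of the $s_i$. We can and do choose the numbering so that $c=ab$,
where each of $a,b$ is a product of pairwise commuting simple reflections. Then
the two products $aba\cdots$ and $bab\cdots$ with $h$ factors, spelled out in
the $s_i$, are reduced words for $w_0$ (see \cite[3.16--3.18]{Hu} and
\cite[V, \S6, ex.~2]{Bou}).
\end{itemize}
We recall the reason for the last assertion, which is obvious if $n=1$. For
$n\ge2$ the elements $a,b$ act on the Coxeter plane as the simple reflections
of a dihedral group of order $2h$, whose chamber lies in the chamber of $W$.
Both products send this chamber to its opposite, so both equal $w_0$. Each word
thus has at least $|\cR|$ letters, and together they have $nh=2|\cR|$.

Let $u$ be a real number and put $z=e^u-e^{-u}$. For a simple reflection $s$,
define an operator $T_s$ on the vector space $\BR W$ by
$$T_s(w)=\begin{cases}sw&\text{if $sw$ is longer than $w$,}\\
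sw+zw&\text{if $sw$ is shorter than $w$.}\end{cases}$$
These operators define the regular representation of the Hecke algebra
\cite[Theorem 7.1]{Hu}. All we need from this is that the product $T_w$ of the
$T_s$ along a reduced word for $w$ depends only on $w$. In the basis $W$, the
matrix of $T_s$ is a direct sum of blocks
$\left(\begin{smallmatrix}0&1\\1&z\end{smallmatrix}\right)$. So it is
symmetric, satisfies $T_s^2=1+zT_s$, and has eigenvalues $e^u$ and $-e^{-u}$.

We let elements of $\BR W$ act on $\BR W$ by left multiplication; thus $T_w=w$
when $u=0$. Put $S=\sum_{r\in\cR}r$. An element of $W$ has trace $|W|$ if it is
the identity and $0$ otherwise, and $cr_1\cdots r_l=1$ is equivalent to
$c=r_l\cdots r_1$. Hence
$$|W|N_l=\Trace(cS^l).\eqno(2)$$

\begin{lemma}\label{diagonal} We have $\Trace(T_c)=(e^u-e^{-u})^n$.
\end{lemma}
\begin{proof}
Expand $T_{s_1}\cdots T_{s_n}(w)$. Each factor $T_{s_i}$ either multiplies the
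current element by $s_i$, or leaves it in place with coefficient $z$; the
second choice exists only if $s_i$ shortens that element. A non-empty product
of distinct simple reflections is never $1$, so the only way to end at $w$ is
to make the second choice $n$ times. By (a) this is possible exactly when
$w=w_0$. The diagonal entry of $T_c$ is therefore $z^n$ at $w_0$, and $0$
elsewhere.
\end{proof}

To relate this trace to (2) we use the full twist $\pi=T_{w_0}^2$.

\begin{lemma}\label{twist} The operator $\pi$ equals $T_c^h$, commutes with
every $T_s$, and is symmetric positive definite. As $u\to0$ we have
$\pi=1+2uS+O(u^2)$.
\end{lemma}
\begin{proof}
By (b), the first $h$ factors of $T_c^h=(T_aT_b)^h$ have product $T_{w_0}$, and
so do the last $h$. If $s$ is simple and $s'=w_0sw_0$, then
$$T_{s'}T_{w_0}=T_{s'}T_{w_0s}T_s=T_{s'}T_{s'w_0}T_s=T_{w_0}T_s;$$
applying this twice shows that $\pi$ commutes with $T_s$.

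Take a reduced word $\sigma_1\cdots\sigma_m$ for $w_0$ and put
$A_j=T_{\sigma_1}\cdots T_{\sigma_j}$, with $A_0=1$. The reversed word is also
a reduced word for $w_0$, so $\pi=A_mA_m^\top$, which is positive definite
since $A_m$ is invertible. The quadratic relation gives
$A_jA_j^\top=A_{j-1}(1+zT_{\sigma_j})A_{j-1}^\top$, whence
$$\pi=1+z\sum_{j=1}^mA_{j-1}T_{\sigma_j}A_{j-1}^\top.$$
By (a) the sum equals $S$ at $u=0$, and $z=2u+O(u^2)$.
\end{proof}

The next lemma is Springer's determinant argument (see
\cite[Theorem 9.2.2]{GP}), applied to an eigenspace in place of an irreducible
module.

\begin{lemma}\label{spectrum} There is a finite set $X$ of rational numbers,
independent of $u$, such that every eigenvalue of $\pi$ is of the form
$e^{2ux}$ with $x\in X$.
\end{lemma}
\begin{proof}
Let $\lambda$ be an eigenvalue of $\pi$, with eigenspace $E$ of dimension $d$.
Each $T_s$ preserves $E$, and its determinant on $E$ is $\pm e^{ju}$ for some
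integer $j$ with $|j|\le d$. Thus $\lambda^d=\det(T_{w_0}|_E)^2=e^{2ku}$ for
some integer $k$ with $|k|\le d|\cR|$. As $\lambda>0$, we get
$\lambda=e^{2uk/d}$. So we may take
$X=\{k/d\mid k,d\in\BZ,\ 1\le d\le|W|,\ |k|\le d|\cR|\}$.
\end{proof}

Positive definite matrices have a logarithm and real powers, which depend
continuously on the matrix. For $u>0$ we may therefore put
$$Z=\frac{\log\pi}{2u},\qquad G=T_c\,\pi^{-1/h}.$$

\begin{lemma}\label{constant} For all $u>0$ and all integers $l\ge0$ we have
$\Trace(GZ^l)=|W|N_l$.
\end{lemma}
\begin{proof}
Functions of $\pi$ commute with $T_c$, so $G$ and $Z$ commute and $G^h=1$. By
Lemma \ref{spectrum} the eigenvalues of $Z$ lie in $X$. Diagonalizing $G$ and
$Z$ simultaneously over the complex numbers, we see that $\Trace(GZ^l)$ is a
sum of $|W|$ terms $\zeta x^l$ with $\zeta^h=1$ and $x\in X$. For fixed $l$
there are finitely many such sums. As the trace is continuous in $u>0$, it is
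constant. When $u\to0$, Lemma \ref{twist} gives $Z\to S$ and $G\to c$, so by
(2) the constant is $|W|N_l$.
\end{proof}

Now let $t>0$ and choose $u=th/2=t|\cR|/n$. Then $e^{tZ}=\pi^{1/h}$, so Lemmas
\ref{constant} and \ref{diagonal} give
$$|W|\sum_{l\ge0}\frac{t^l}{l!}N_l=\Trace(Ge^{tZ})=\Trace(T_c)=
\bigl(e^{t|\cR|/n}-e^{-t|\cR|/n}\bigr)^n.$$
Two entire series which agree for $t>0$ are equal, and (1) is proved.\qed

\begin{remark}
The term ``Coxeter element'' is sometimes used for any regular element of order
$h$. Such an element is conjugate to $c^k$ for some $k$ prime to $h$
\cite[Theorem 4.2]{Sp}, and (1) holds for it too. Indeed $S=\lim_{u\to0}Z$ has
its eigenvalues in $X$ and commutes with $c$, so $\Trace(c^kS^l)$ is a Galois
conjugate of the integer $\Trace(cS^l)$.
\end{remark}

\begin{remark}
Let $r\mapsto y_r$ be a real function on $\cR$, constant on conjugacy classes,
and replace $u$ by $y_su$ in the definition of $T_s$. The argument goes through
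with $S=\sum_{r\in\cR}y_rr$ and with $X$ a finite set of real numbers. It gives
$$\sum_{l\ge0}\frac{t^l}{l!}\sum_{r_1\cdots r_l=c}y_{r_1}\cdots y_{r_l}=
\frac1{|W|}\prod_{i=1}^n\bigl(e^{thy_{s_i}/2}-e^{-thy_{s_i}/2}\bigr),$$
which is the real case of the refinement of (1) due to delMas, Hameister and
Reiner \cite{dHR}, also recovered in \cite{Do}.
\end{remark}

\noindent{\sl Note.}
The idea of rescaling a root of the full twist to an operator of finite order
is that of Brou\'e and Michel \cite{BM}, who use it to compute the character
values on which \cite{Do} relies. Lemma \ref{constant} is a form of their
computation which does without characters. Traces of the $T_w$ in the regular
representation are studied by Lusztig \cite{Lu} as numbers of rational points,
and I claim no novelty for Lemma \ref{diagonal} taken alone. Expansions of the
full twist near $u=0$ are used by Defant and Williams \cite{DW} to count
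factorizations of minimal length. What is new, to my knowledge, is to recognize
the whole series (1) as $\Trace(T_c)/|W|$ and to read its value on the diagonal.

Since Lemma \ref{diagonal} rests on the length function, the proof does not
cover the non-real groups, for which the reader should turn to \cite{CS} and
\cite{Do}.

\end{document}
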